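\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Proviso}{Proviso}

\newcommand{\fo}{\mathrm{FO}}
\newcommand{\folfp}{(\mathrm{FO}+\mathrm{LFP})}
\newcommand{\Lw}{L_{\infty,\omega}^{\omega}}
\newcommand{\Lk}{L_{\infty,\omega}^{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{\Large\bf A Short Refutation of McColm's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\em
Gurevich, Immerman and Shelah refuted a conjecture of McColm by building a
class of finite graphs that has an unbounded positive induction, although
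least fixed points add nothing to first-order logic on it. We give a simpler
proof. Our graphs are matrices of positive integers in disguise, and a formula
is made first-order by appending a row for each tuple that satisfies it. The
argument handles any countable set of $\Lw$-formulas, and it also proves the
theorem for which those authors used a separate, randomized construction.
\end{abstract}

\section{Introduction}

McColm's conjecture \cite{McColm} asserts the equivalence of three conditions
on a class $K$ of finite structures:
\begin{description}
\item[M1] No positive elementary induction has unbounded depth on $K$.
\item[M2] On $K$, fixed point logic $\folfp$ collapses to first-order logic.
\item[M3] On $K$, the infinitary logic $\Lw$ collapses to first-order logic.
\end{description}
Conditions M1 and M3 are indeed equivalent, by work of McColm and of Kolaitis
and Vardi \cite{KV}, and they imply M2. Gurevich, Immerman and Shelah
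\cite{GIS} showed that M2 does not imply M1, even if any other countable part
of $\Lw$ takes the place of $\folfp$. They gave one deterministic and one
randomized construction. Later, Lindell and Weinstein \cite{LW} and Bhaskar
and Kruckman \cite{BK} found recursion-theoretic and model-theoretic
conditions that rule out counterexamples. We know of no subsequent
simplification of the constructions in \cite{GIS}.

The purpose of this paper is to give one. We keep the two ideas of the
deterministic construction of \cite{GIS}. Formulas are treated one at a time,
as in an oracle construction. Their truth values are stored in the sizes of
sets, placed along a line, that are too large for the formulas treated so far
to count.

The difficulty is that a formula may also be applied to the vertices used for
storage. In \cite{GIS}, a gadget codes a bounded sequence of points of the
line. A tuple of gadget vertices must then be recoded as a longer sequence.
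This calls for a recursively defined series of arities, a stock of gadgets for
each arity, and different codes for the different kinds of vertex in a gadget.

We code a tuple by a word instead, with one letter for each point of the line.
Several such words can be combined letter by letter into one word of the same
length, so a tuple of stored words is as easy to store as a single one. There
is then one kind of vertex and one coding rule, no arities have to be tracked,
and the first-order formula that does the decoding fits on a line.

Section~\ref{matrix se} proves the main theorem of \cite{GIS}, their
Theorem~3.1, in its strong form for countable subsets of $\Lw$.
Section~\ref{envelope se} obtains their Theorem~4.1 from the same argument,
without random graphs. We do not treat their further results on counting
quantifiers and on the iteration operator.

\section{Background}

We fix notation and record two standard facts.

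\begin{Proviso}
All structures are finite and nonempty. A vocabulary is a finite set of
relation and constant symbols. A class contains all isomorphic copies of its
members.
\end{Proviso}

The formulas of $\Lk$ use only the variables $x_1,\ldots,x_k$. They are
generated from atomic formulas by negation, existential quantification and
conjunctions of any size. The union of these logics over all $k$ is $\Lw$.

Let $\theta(R,\bar x)$ be a first-order formula in which the relation variable
$R$ occurs only positively, and let the length of $\bar x$ be the arity of
$R$. It defines a \emph{positive elementary induction}, with stages
$R_0=\emptyset$ and $R_{i+1}=\{\bar a\mid\theta(R_i,\bar a)\}$. The
\emph{depth} of the induction in a structure is the least $i$ with
$R_i=R_{i+1}$, and this $R_i$ is the least fixed point. The logic $\folfp$ is
obtained by closing first-order logic under the formation of least fixed
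points. It has countably many formulas in each vocabulary.

\begin{Fact}[see \cite{KV}]\label{lfp fa}
Each formula of $\folfp$ is equivalent, on finite structures, to a formula of
$\Lw$.
\end{Fact}

\begin{Fact}\label{finite fa}
Suppose that $\varphi\in\Lw$ is equivalent to a first-order formula $\psi$ on
all members of $K$, with finitely many exceptions up to isomorphism. Then
$\varphi$ is equivalent to a first-order formula on all of $K$.
\end{Fact}

\begin{proof}
A finite structure with a distinguished tuple is described up to isomorphism
by a first-order formula. Let $\delta$ be the disjunction of the descriptions
of the finitely many pairs $(M,\bar a)$ on which $\varphi$ and $\psi$
disagree. Then $\psi\leftrightarrow\neg\delta$ is as required.
\end{proof}

\section{The Matrix Construction}\label{matrix se}

Here is the theorem of Gurevich, Immerman and Shelah.

\begin{Theorem}\label{main th}
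Let $\cL$ be a countable set of $\Lw$-formulas in the vocabulary $\{E\}$ of
graphs. There is a set $\cG=\{G_1,G_2,\ldots\}$ of finite directed graphs on
which some positive elementary induction has unbounded depth, while each
formula of $\cL$ is equivalent to a first-order formula. In particular, $\cG$
can be chosen so that $\fo=\folfp$ on $\cG$.
\end{Theorem}

We first turn matrices into graphs (Section~\ref{graphs se}) and determine
what $k$ variables can see of a tuple (Section~\ref{match se}). We write that
information as a row, the name of the tuple (Section~\ref{names se}). The
construction then consists of appending names (Section~\ref{proof se}).

\subsection{Matrices as Graphs}\label{graphs se}

Our matrices have positive integer entries and at least three rows. Different
rows may have the same entries. The graph $G(A)$ of a matrix $A$ has a
\emph{cell} of $A(r,c)$ vertices for each row $r$ and column $c$, and the
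cells are disjoint. For a vertex $x$ in this cell, put $\row x=r$ and
$\col x=c$. The edges are given by
\[ E(x,y)\iff \row x\ne\row y\ \text{ and }\ \col x\le\col y. \]
Rows and columns can be recovered from the edges:
\begin{align*}
\row x=\row y &\iff \neg E(x,y)\wedge\neg E(y,x),\\
\col x\le\col y &\iff \exists z\,(E(x,z)\wedge E(z,y)).
\end{align*}
For the forward direction of the second line, take $z$ in the column of $x$
and in a row that contains neither $x$ nor $y$.

Thus ``same row'' and ``same column'' are first-order. So is
``$A(\row x,\col y)\ge j$'' for each fixed $j$, since it says that at least
$j$ vertices lie both in the row of $x$ and in the column of $y$. None of
these formulas depends on $A$.

\subsection{What $k$ Variables Can See}\label{match se}

Fix $k\ge1$. Two rows are \emph{alike} if, in each column, their entries are
equal or are both at least $k$. This is an equivalence relation. One of its
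classes consists of the \emph{large} rows, those whose entries are all at
least $k$.

\begin{Definition}
Let $A$ and $B$ have the same number of columns. Tuples $\bar a$ in $G(A)$ and
$\bar b$ in $G(B)$ of equal length \emph{match} if, for all $i$ and $j$,
\begin{itemize}
\item $a_i=a_j$ iff $b_i=b_j$, and $\row a_i=\row a_j$ iff
$\row b_i=\row b_j$;
\item $\col a_i=\col b_i$, and the rows of $a_i$ and $b_i$ are alike.
\end{itemize}
\end{Definition}

The next lemma is proved by the usual pebble argument
\cite{Barwise,Immerman}. It plays the part of the clique lemma in \cite{GIS}.

\begin{Lemma}\label{match le}
Let $A$ have at least $k$ large rows, and let $B$ result from $A$ by appending
large rows. Then:
\begin{enumerate}
\item Every $k$-tuple in $G(B)$ matches some $k$-tuple in $G(A)$.
\item Matching $k$-tuples in $G(A)$ and $G(B)$ satisfy the same formulas of
$\Lk$.
\end{enumerate}
\end{Lemma}

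\begin{proof}
In each class of alike rows, $A$ and $B$ have equally many rows or both have
at least $k$. We use only this property, which is symmetric in $A$ and $B$.
Suppose that $\bar a$ and $\bar b$ match and have length less than $k$. We
claim that for every vertex $a$ of $G(A)$ there is a vertex $b$ of $G(B)$ such
that $\bar aa$ and $\bar bb$ match.

If $a=a_i$ for some $i$, take $b=b_i$. Otherwise, first choose a row $r$ of
$B$. If $a$ shares a row with some $a_i$, let $r=\row b_i$. If it does not,
let $r$ be a row in the class of $\row a$ that contains no $b_i$. Such a row
exists: $\bar a$ and $\bar b$ occupy the same number $s<k$ of rows of this
class, and $A$ has more than $s$ rows in it, so $B$ does too.

Now compare the cell of $a$ with the cell $(r,\col a)$ of $G(B)$. Their sizes
are equal or both at least $k$. The first contains $a_i$ iff the second
contains $b_i$, so $\bar a$ and $\bar b$ occupy equally many vertices in them,
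and fewer than $k$. The first cell has an unoccupied vertex, namely $a$. Hence
the second has one too, and we take it as $b$. This proves the claim.

Part 1 follows by applying the claim $k$ times from $B$ to $A$, starting with
the empty tuples. Part 2 is an induction on formulas. Matching tuples agree on
equalities and edges, and negations and conjunctions are immediate. For
$\exists x_i$, delete the $i$th entry of both tuples and use the claim to
answer a witness in either graph with a vertex in the other.
\end{proof}

\subsection{Tuples Replaced by Rows}\label{names se}

\begin{Definition}
Let $\bar a$ be a $k$-tuple in $G(A)$ and let $c$ be a column. List the
$3k^2+k$ statements
\[ a_i=a_j,\qquad \row a_i=\row a_j,\qquad \col a_i=c,\qquad
A(\row a_i,c)\ge j\qquad(1\le i,j\le k) \]
in a fixed order, and read their truth values as the binary digits of a number
$m(\bar a,c)$. The \emph{name} of $\bar a$ is the row whose entry in each
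column $c$ is $2^k(2m(\bar a,c)+1)$.
\end{Definition}

As $c$ varies, these statements record exactly the data compared in the
definition of matching. So, for matrices with the same number of columns,
\begin{equation}\label{name eq}
\text{two $k$-tuples match iff they have the same name.}
\end{equation}
The following formula $\psi_k(x_1,\ldots,x_k)$ says that the name of $\bar x$
occurs as a row of $A$:
\[ \exists z\,\forall y\bigvee_{0\le t<2^{3k^2+k}}
\Bigl(m(\bar x,\col y)=t\ \wedge\ A(\row z,\col y)=2^k(2t+1)\Bigr). \]
Each disjunct is a boolean combination of equalities and the formulas of
Section~\ref{graphs se}. Hence $\psi_k$ is first-order and does not depend
on $A$.

\subsection{Proof of Theorem~\ref{main th}}\label{proof se}

Every formula of $\cL$ lies in $\Lk$ for all sufficiently large $k$. Using
$x_1=x_1$ as a filler, we can therefore put all of $\cL$ into a list
$\varphi_1,\varphi_2,\ldots$ with $\varphi_k\in\Lk$. We regard $\varphi_k$ as
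a property of $k$-tuples. Any dummy variables can be quantified away at the
end.

Let $A_n^0$ be the matrix with $2n+1$ rows and $n$ columns whose entries all
equal $2n+1$. For $k=1,\ldots,n$, perform the following step.
\begin{quote}
\textbf{Stage $k$.} Form $A_n^k$ by appending to $A_n^{k-1}$ the names of all
$k$-tuples that satisfy $\varphi_k$ in $G(A_n^{k-1})$.
\end{quote}
Put $G_n=G(A_n^n)$. Note that the entries created at stage $k$ are odd
multiples of $2^k$. This includes the initial entries, which we count as stage
$0$. So the entries of a row determine its stage.

Fix $k\le n$, and let $A=A_n^{k-1}$ and $B=A_n^n$. The $2n+1$ initial rows are
large for this $k$, and so are the rows of stages $k,\ldots,n$. Thus
Lemma~\ref{match le} applies. For every $k$-tuple $\bar b$ in $G_n=G(B)$,
\begin{align*}
G_n\models\varphi_k(\bar b)
&\iff \bar b\text{ matches a tuple satisfying $\varphi_k$ in $G(A)$}
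 &&\text{(Lemma~\ref{match le})}\\
&\iff \text{the name of $\bar b$ was appended at stage $k$}
 &&\text{(by (\ref{name eq}))}\\
&\iff \text{the name of $\bar b$ is a row of $B$}
 &&\text{(entries determine the stage)}\\
&\iff G_n\models\psi_k(\bar b).
\end{align*}
So $\varphi_k$ and $\psi_k$ agree on $G_n$ for all $n\ge k$. By
Fact~\ref{finite fa}, $\varphi_k$ is equivalent to a first-order formula
on $\cG$.

Next, consider the positive elementary induction given by
\[ \theta(R,x)\ \equiv\ \forall y\,\bigl(\col x\le\col y\ \vee\ R(y)\bigr). \]
In $G_n$, the set $R_i$ consists of the first $i$ columns for each $i\le n$,
so the depth is $n$. The last assertion of the theorem follows from
Fact~\ref{lfp fa}. \qed

\section{The Construction over an Arbitrary Class}\label{envelope se}

The order of the columns was needed only to provide a long induction. We may
put any structure on the columns instead. This gives the theorem that
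\cite{GIS} obtains from random graphs. As in that paper, the original
structure is marked by loops, and each new element points to one old element.

\begin{Theorem}\label{class th}
Let $K_1$ be a class of $\tau_1$-structures, let $\tau_2=\tau_1\cup\{P\}$ with
$P$ a new binary predicate, and let $\cL$ be a countable set of
$\Lw$-formulas of vocabulary $\tau_2$. Some class $K_2$ of
$\tau_2$-structures has the following properties.
\begin{enumerate}
\item Restricting the members of $K_2$ to $\{x\mid P(x,x)\}$ and forgetting
$P$ yields exactly $K_1$.
\item On $K_2$, each formula of $\cL$ has a first-order equivalent.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M\in K_1$ have universe $\{1,\ldots,n\}$. Consider matrices $A$ with $n$
columns whose top row consists of 1's and whose other entries are at least 2.
Define a $\tau_2$-structure $M(A)$ on the vertices of $G(A)$ as follows.
Identify the top vertex of column $c$ with the element $c$ of $M$, and give
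the symbols of $\tau_1$ the interpretations they have in $M$. Let $P(x,y)$
hold iff $y$ is the top vertex of the column of $x$, or $x$ and $y$ are
distinct vertices in a common row other than the top row. Then $P(x,x)$
defines the universe of $M$.

The proof that $\varphi_k$ and $\psi_k$ agree used only two properties of the
edges of $G(A)$, and we check both for $M(A)$. The first is that ``same row''
and ``same column'' have fixed first-order definitions. Here
\begin{align*}
\row x=\row y&\iff x=y\ \vee\ (P(x,y)\wedge P(y,x))\ \vee\
 (P(x,x)\wedge P(y,y)),\\
\col x=\col y&\iff\exists z\,(P(z,z)\wedge P(x,z)\wedge P(y,z)).
\end{align*}
The second is that matching tuples $\bar a$ in $M(A)$ and $\bar b$ in $M(B)$
satisfy the same atomic formulas. This holds when $k\ge2$, for then the top
row is alone in its class. So if either of $a_i,b_i$ is in $M$, they are the
same element of $M$. The tuples therefore still match when the values of the
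constants are appended to both, and they agree on the relations of $\tau_1$.
They agree on equality and $P$ by the definition of matching.

Now add a top row of 1's to $A_n^0$, and run the stages of
Section~\ref{proof se} with $M(A)$ in place of $G(A)$. The initial entries are
still odd. Hence $\varphi_k$ and $\psi_k$ agree on the resulting structure
$M^*$ whenever $2\le k\le n$, and $\psi_k$ does not depend on $M$. We may take
$\varphi_1$ to be the filler.

Let $K_2$ consist of the isomorphic copies of all the structures $M^*$.
Property 1 is clear. For each $k$ there are only finitely many $M$ with $n<k$,
so Fact~\ref{finite fa} gives property 2.
\end{proof}

\end{document}
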